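\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{ktz}{The Criterion of Krenn, Thuswaldner and Ziegler}
\newtheorem{beh}{Statement}
\renewcommand{\thebeh}{\Alph{beh}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ord}{\mathfrak o}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Linear combinations of units and the Mahler measure]{On linear combinations of units with coefficients bounded by the Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a domain of characteristic $0$ which is additively generated by a finitely generated group of units. For orders, Krenn, Thuswaldner and Ziegler bounded the unit sum height by $n-1$ if $n$ is a non-trivial sum of at most $n$ units. We show that any polynomial relation $f$ between multiplicatively independent units suffices: the height is less than four times the Mahler measure of $f$. If the group has torsion $\{\pm1\}$ and its relations are generated by one atoral polynomial, this determines the height up to an absolute factor. We apply the result to digit expansions in algebraic bases.
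\end{abstract}

\maketitle

\section{Introduction}

The study of rings whose elements are sums of distinct units goes back to Jacobson~\cite{Ja}. Quadratic fields were settled by \'Sliwa~\cite{Sl} and complex cubic fields by Belcher~\cite{Be}, who removed repeated summands with the help of a non-trivial solution of $u+v=2$. Thuswaldner and Ziegler~\cite{TZ} introduced the unit sum height, which measures how many repetitions are unavoidable. We use the version from~\cite{KTZ}.

\begin{definition}\label{def}
Let $F$ be a field of characteristic $0$ and $\Gamma\subset F^*$ a finitely generated group containing $-1$. Let $R\subset F$ be a subring spanned over $\Z$ by $\Gamma\cap R$. The \emph{unit sum height} $\omega_\Gamma(R)$ is the least $w$ such that each element of $R$ is a sum of elements of $\Gamma\cap R$, none of them used more than $w$ times. If there is no such $w$, we write $\omega_\Gamma(R)=\omega$.
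\end{definition}

The main theorem of~\cite{KTZ} extends Belcher's observation as follows.

\begin{ktz}
Suppose that $F\subset\C$ and that $R$ is a finitely generated $\Z$-module. If $n\ge I\ge2$ and
\begin{equation}\label{eq:unit}
u_1+\dots+u_I=n,\qquad u_1,\dots,u_I\in\Gamma\cap R,
\end{equation}
where not all $u_i$ equal $1$, then $\omega_\Gamma(R)\le n-1$.
\end{ktz}

The condition $I\le n$ asks for a relation with a dominant term, and there may be none. For instance, if $\Gamma=\langle-1,\eps\rangle$ and $\eps$ has a conjugate of modulus $1$, the triangle inequality leaves only the trivial solution. The upper bounds in~\cite{TZ} and those of Dombek, Mas\'akov\'a and Ziegler~\cite{DMZ} need instead a real or complex Pisot unit and an inspection of finitely many critical points. For non-negative powers of a single base the question is known as the height reducing problem, see~\cite{ADJ,ATZ}.

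We show that no dominant term is needed. Write $x=(x_1,\dots,x_d)$, and let $M(f)=\exp\int\log|f|$ be the Mahler measure of a non-zero Laurent polynomial $f$ in $x$. The integral is the mean over the unit torus $|x_1|=\dots=|x_d|=1$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $F$, $\Gamma$ and $R$ be as in Definition~\ref{def}.
\begin{enumerate}
\item[(i)] If $\eps_1,\dots,\eps_d\in\Gamma\cap R^*$ are multiplicatively independent and $f(\eps_1,\dots,\eps_d)=0$ for some non-zero $f\in\Z[x^{\pm1}]$, then
\[
\omega_\Gamma(R)<4M(f).
\]
\item[(ii)] Suppose that \eqref{eq:unit} holds with arbitrary positive integers $n$ and $I$. If the $u_i$ are units of $R$ and fewer than $n$ of them are roots of unity other than $-1$, then $\omega_\Gamma(R)\le(n+I)/2$. If $I\le n$ and not all $u_i$ equal $1$, then $\omega_\Gamma(R)<(n+I)/2$, whether or not the $u_i$ are units.
\end{enumerate}
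\end{theorem}

The last assertion is essentially the criterion above without its finiteness hypothesis. The substance of the theorem lies in (i). Its constant depends neither on the degree nor on the number of variables, and $M(f)$ can be exponentially smaller (in the degree) than the coefficients of $f$.

There is also a converse. Write $\Gamma=\langle\zeta\rangle\times\langle\eps_1,\dots,\eps_d\rangle$ with $\zeta$ of order $m$ and $\eps=(\eps_1,\dots,\eps_d)$ multiplicatively independent. Let $\tau\le d$ be the transcendence degree of $\Q(\Gamma)$. If $d=\tau+1$, the integer polynomials vanishing at $\eps$ are the multiples of one irreducible polynomial $P$, and we set
\[
e=[\Q(\Gamma):\Q(\eps)],\qquad H=M(P)^{e/\varphi(m)}\ge1 .
\]
Following~\cite{LSV}, we call $P$ \emph{atoral} if its zero set on the unit torus has dimension at most $d-2$ (is empty, if $d=1$). This is automatic unless $P$ is reciprocal, that is, unless $P(x^{-1})=\pm x^jP(x)$ for some $j\in\Z^d$.

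\begin{theorem}\label{th:group}
Let $R=\Z[\Gamma]$ be the subring of $F$ generated by $\Gamma$.
\begin{enumerate}
\item[(i)] If $d=\tau$, then $\omega_\Gamma(R)=\omega$.
\item[(ii)] If $d=\tau+1$, then $\omega_\Gamma(R)<5\sqrt m\,H$. If $P$ is atoral, then also $\omega_\Gamma(R)\ge(H-1)/m$. For $m=2$ and atoral $P$ we have
\[
\frac{M(P)-1}2\le\omega_\Gamma(R)<4M(P).
\]
\item[(iii)] If $d\ge\tau+2$, then $\omega_\Gamma(R)=1$.
\end{enumerate}
\end{theorem}

In particular, for $R=\Z[\Gamma]$ the height is finite if and only if a relation as in Theorem~\ref{th:main}(i) exists.

We prove Theorem~\ref{th:main} in Section~\ref{sec:proof} and Theorem~\ref{th:group} in Section~\ref{sec:group}. Section~\ref{sec:digits} treats digit expansions. Its examples show that the best constant in place of $4$ is at least $1$; we do not determine it.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

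\begin{proof}[Plan of Proof]
For (i) we have to reduce an integer Laurent polynomial $a$ modulo $f$. It is easy to make $a-fh$ small with a real polynomial $h$, so the task is to round $h$. Statement~\ref{A} bounds the rounding error by the distance of each shift $x^jf$ from the span of the preceding shifts. By prediction theory this distance is close to $M(f)$ once enough neighbouring shifts precede it (Statement~\ref{B}). That fails for the first shifts, and in several variables it can fail whenever a new row is begun. We therefore leave a sparse random set of coefficients of $h$ unrounded, which is enough to reach all the others (Statement~\ref{C}). On average, leaving a few coefficients free is worth no more than allowing a small error in each of them (Statement~\ref{D}). Hence more than half of all $h$ can be rounded, and every $h$ is a difference of two of those. Part (ii) has a short separate proof.
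\renewcommand{\qedsymbol}{}
\end{proof}

The first statement is a lattice relative of the Koml\'os bound of Guo, Fang and Lu~\cite{GFL}. From their work we take the idea of symmetrizing the cosine-squared density on a cube, which they attribute to Smirnov and Vershynin, and of estimating its mean height. The descent at the end is the nearest plane method, cf.~\cite{Ba,BS}. Put $\kappa=1.99$.

\begin{beh}\label{A}
Let $A>0$ and $b_1,\dots,b_k\in\R^N$, and suppose that each $b_i$ has Euclidean distance at most $A$ from the span of $b_1,\dots,b_{i-1}$. Then for each $y$ in the span of $b_1,\dots,b_k$ there is $z\in L=\Z b_1+\dots+\Z b_k$ with $\|y-z\|_\infty\le\kappa A$.
\end{beh}

\begin{proof}[Proof of \ref{A}]
We may assume that $A=1$ and, after discarding vectors, that the $b_i$ are linearly independent. Let $e_1,\dots,e_k$ be their Gram--Schmidt orthonormalization, so that $0<\langle b_i,e_i\rangle\le1$. Put $K_0=[-\kappa,\kappa]^N$, and let
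\[
\phi_0(\xi)=\prod_{j=1}^N\kappa^{-1/2}\cos\frac{\pi\xi_j}{2\kappa}
\]
on $K_0$ and $\phi_0=0$ elsewhere. Then $\int\phi_0^2=1$, and $\int(\partial_v\phi_0)^2=\pi^2/(4\kappa^2)<0.624$ for each unit vector $v$.

Let $K_i$ and $\phi_i$ be the Steiner symmetrizations of $K_{i-1}$ and $\phi_{i-1}$ about $e_i^\perp$. The set $K_i$ is compact and convex, $\phi_i$ vanishes outside $K_i$, and $\int\phi_i^2=1$. Moreover $\|\partial_v\phi_i\|_{L^2}\le\|\partial_v\phi_{i-1}\|_{L^2}$ if $v=e_i$ or $v\perp e_i$. For $v=e_i$ this is the one-dimensional P\'olya--Szeg\H o inequality. For $v\perp e_i$ it follows by taking difference quotients, since rearrangement is an $L^2$-contraction which commutes with translations along $v$. See \cite[Lemma~7.17 and Theorem~3.5]{LL}. Thus $\int(\partial_{e_i}\phi_k)^2<0.624$ for all $i$.

Let $-\lambda=-1.01879\ldots$ be the largest zero of the derivative of the Airy function. The operator $-d^2/ds^2+|s|$ has the positive eigenfunction $\operatorname{Ai}(|s|-\lambda)$, so $\lambda$ is its least eigenvalue. After rescaling, this gives
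\[
\int|s|\psi^2\ge c\lambda\int\psi^2-c^3\int(\psi')^2
\]
for $c>0$ and compactly supported $\psi\in H^1(\R)$. We apply it with $c=3/4$ on the lines parallel to $e_i$ and obtain
\begin{equation}\label{eq:mean}
\int|\langle\xi,e_i\rangle|\,\phi_k(\xi)^2\,d\xi\ge\tfrac34\cdot1.018-\tfrac{27}{64}\cdot0.624>\tfrac12 .
\end{equation}
The convex set $K_k$ is invariant under $\xi\mapsto-\xi$ and under the reflections in all $e_i^\perp$. Together with $\xi$ it therefore contains $\sum_i|\langle\xi,e_i\rangle|e_i$. Averaging these points against $\phi_k^2$, and using \eqref{eq:mean} and the reflections, we find $\frac12(e_1+\dots+e_k)\in K_k$.

Let $\Pi_i$ be the orthogonal projection onto the span of $e_{i+1},\dots,e_k$. For $i=k,\dots,0$ we construct $y_i\in y+L$ with
\[
\tfrac12(e_1+\dots+e_i)+\Pi_iy_i\in K_i,
\]
starting with $y_k=y$. The line through the displayed point in direction $e_i$ meets $K_i$, and hence $K_{i-1}$, in a closed segment of length at least $1$. The points $\frac12(e_1+\dots+e_{i-1})+\Pi_{i-1}(y_i+tb_i)$, $t\in\Z$, lie on this line with spacing at most $1$. So one of them is in $K_{i-1}$, and we put $y_{i-1}=y_i+tb_i$. In the end $y_0\in K_0$.
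\end{proof}

For use in Section~\ref{sec:group} we allow cyclotomic coefficients. Let $\zeta$ be a root of unity of even order $m=2r$, and put $\ord=\Z[\zeta]$ and $E=\ord\otimes\R$. Theorem~\ref{th:main} needs only $m=2$, where $\ord=\Z$ and $E=\R$. Let $\sigma$ run through the $\varphi(m)\le r$ embeddings of $\Q(\zeta)$ into $\C$, extended linearly to $E$. Define $\iota\colon E\to\R^r$ by $\iota(b)_i=r^{-1}\sum_\sigma\sigma(b\zeta^{-i})$ for $0\le i<r$. Since the quotients $\sigma(\zeta)/\sigma'(\zeta)$ are $r$-th roots of unity, we have
\begin{equation}\label{eq:iota}
b=\sum_{i=0}^{r-1}\iota(b)_i\zeta^i,\qquad\|\iota(b)\|_2^2=\frac1r\sum_\sigma|\sigma(b)|^2 .
\end{equation}
By applying $\iota$ to each coefficient we regard $g\in E[x^{\pm1}]$ as a real vector with finite support. Its norms satisfy
\[
\|g\|_\infty\le\|g\|_2=\|\zeta^ix^jg\|_2\le\max_\sigma\|g^\sigma\|_{L^2},
\]
the last norm being taken on the unit torus. The polynomials $g^\sigma$ can be prescribed freely, provided that complex conjugate embeddings get complex conjugate coefficients. We want to prove the following.

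\begin{claim}\label{claim}
Let $d\ge1$, let $f\in\ord[x^{\pm1}]$ be non-zero, and put $M=\max_\sigma M(f^\sigma)$. For each $a\in\ord[x^{\pm1}]$ there is $z\in\ord[x^{\pm1}]$ with $\|a-fz\|_\infty<4M$.
\end{claim}

Fix $f$ and a number $A>M$ with $2\kappa A<4M$.

\begin{definition}
A finite set $W\subset\Z^d$ \emph{predicts} if $\|f(1+g)\|_2\le A$ for some $g\in E[x^{\pm1}]$ supported on $W$.

Let $Z\subset Q\subset\Z^d$ be finite. Starting from $Z$, we repeatedly add a point $j\in Q$ whenever $j+W$ is already present for some predicting $W$. We say that $Z$ \emph{fills} $Q$ if all points of $Q$ are reached.
\end{definition}

Note that $\{0\}$ predicts, as does every finite superset of a predicting set.

\begin{beh}\label{B}
There are non-zero vectors $v_1,\dots,v_k$ generating $\Z^d$ and an integer $T\ge1$ such that for every $s\in\{\pm1\}^k$ the set
\[
W_s=\Big\{\sum_{i=1}^kn_is_iv_i:\ (n_1,\dots,n_k)\in\{0,\dots,T\}^k\setminus\{0\}\Big\}
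\]
predicts.
\end{beh}

\begin{proof}[Proof of \ref{B}]
A \emph{half-space} is a subsemigroup $S\subset\Z^d\setminus\{0\}$ which contains $v$ or $-v$ for each $v\ne0$. The theorem of Helson and Lowdenslager (\cite{HL}, \cite[Section~8.3]{Ru}) states that
\[
\inf_g\|f^\sigma(1+g)\|_{L^2}=M(f^\sigma),
\]
where $g$ ranges over the complex Laurent polynomials supported on $S$. For real $\sigma$ we may take real parts of the coefficients, and for conjugate embeddings we may take conjugate coefficients. Hence every half-space contains a predicting set.

Enumerate $\Z^d\setminus\{0\}$ as $v_1,v_2,\dots$. Call a finite or infinite sequence of signs $s_1,s_2,\dots$ bad if the semigroup generated by the corresponding $s_iv_i$ contains no predicting set. The semigroup of an infinite bad sequence would omit $0$ and thus be a half-space, which is impossible. Since predicting sets are finite, K\H onig's lemma shows that for large $k$ no sequence of length $k$ is bad. Fix such a $k$ for which $v_1,\dots,v_k$ generate $\Z^d$, and take $T$ large.
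\end{proof}

A \emph{$p$-random} subset contains each point independently with probability $p$. The next proof follows the induction on the dimension familiar from bootstrap percolation, see Schonmann~\cite{Sc}.

\begin{beh}\label{C}
Let $0<p<1$. Each finite subset of $\Z^d$ is contained in a finite set $Q$ which is filled by its $p$-random subset with probability greater than $1/2$.
\end{beh}

\begin{proof}[Proof of \ref{C}]
Let $Z$ be a $p$-random subset of $\Z^d$. To $J\in\Z^k$ we attach the block
\[
B_J=\Big\{\sum_in_iv_i:\ n_i\in\Z,\ TJ_i\le n_i<TJ_i+T\Big\},
\]
and we \emph{mark} $J$ if $B_J\subset Z$. For $l\ge2$, a \emph{$(t,l)$-cube} in $\Z^k$ is a product, in any order, of $t$ intervals of $l$ integers and $k-t$ single points. Inside such a cube we mark further points by the following rule: if all points but one of a $(t,2)$-subcube are marked, then mark the last one. The cube is \emph{good} if this marks all its points. In particular, $(0,l)$-cubes are always good. Being good is an increasing event, determined by the part of $Z$ in the blocks of the cube.

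First we check that $Z\cap Q$ fills $Q=\bigcup_{J\in C}B_J$ if $C$ is a good $(k,l)$-cube. Suppose that all blocks of a subcube $J+\prod_i\{0,s_i\}$ other than $B_J$ have been reached. Go through the tuples $(n_i)$ which describe $B_J$ in order of decreasing $\sum_is_in_i$. For $j=\sum_in_iv_i$, each point of $j+W_s$ lies in one of the other blocks or comes from an earlier tuple. So $j$ is reached by \ref{B}.

As the blocks cover $\Z^d$, it suffices to prove that large $(k,l)$-cubes are good with probability close to $1$. Let $q_t(l)$ be the largest probability that a $(t,l)$-cube is not good. We show by induction on $t$ that $q_t(l)$ decays faster than any power of $l$. Let $t\ge1$. By the induction hypothesis
\[
\vartheta(l)=2^t\sum_{i\ge l}\max_{t'<t}q_{t'}(i)
\]
has this decay.

The cube $\{1,\dots,l+1\}^t$ is the union of the $(|D|,l)$-cubes
\[
C_D=\{J:\ 1\le J_i\le l\text{ for }i\in D,\ J_i=l+1\text{ for }i\notin D\},\qquad D\subset\{1,\dots,t\}.
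\]
It is good if all the $C_D$ are. Indeed, once all $C_{D'}$ with $D'\supsetneq D$ are marked, each application of the rule in $C_D$ is an application of the $t$-dimensional rule, with $\{l,l+1\}$ in the coordinates outside $D$. Now let $C$ be a $(t,l)$-cube inside a $(t,l')$-cube $C'$. Increasing the side length one step at a time, we obtain an increasing event of probability at least $1-\vartheta(l)$ on which $C'$ is good if $C$ is.

Fix $l_0$ with $\vartheta(l_0)\le1/2$. A $(t,l_0)$-cube is completely marked from the start with probability at least $p^{T^kl_0^t}$. Increasing events are positively correlated~\cite{Ha}. So there is $c>0$ such that each $(t,l)$-cube with $l\ge l_0$ is good with probability at least $c$.

Finally let $l$ be large and $l_1=\lfloor\sqrt l\rfloor$. The union of the blocks of a $(t,l_1)$-cube has diameter $O(l_1)$, and a unit step in direction $i$ moves it by $Tv_i\ne0$. A $(t,l)$-cube thus contains $N\asymp\sqrt l$ subcubes of side $l_1$ for which these unions are disjoint. They are good independently, and hence
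\[
q_t(l)\le(1-c)^N+N\vartheta(l_1).\qedhere
\]
\end{proof}

Let $\T$ be the torus $E/\ord$, and let $\mu$ denote the Haar probability measure on any power of $\T$. For $Z\subset Q$ we regard $\T^Z$ as a subgroup of $\T^Q$.

\begin{beh}\label{D}
Let $Q$ be finite, let $U\subset\T$ and $Y\subset\T^Q$ be compact, and suppose that $p=\mu(U)>0$. If $Z$ is a $p$-random subset of $Q$, then
\[
\mu(Y+U^Q)\ge\mathbb E\,\mu(Y+\T^Z).
\]
\end{beh}

\begin{proof}[Proof of \ref{D}]
For non-empty compact $S\subset\T$, Macbeath's sum theorem~\cite{Ma} gives
\[
\mu(S+U)\ge\min\{1,\mu(S)+p\}\ge(1-p)\mu(S)+p.
\]
Let $U_j$ be the copy of $U$ in $\T^{\{j\}}$. Integrating over the other coordinates, we get
\[
\mu(Y'+U_j)\ge(1-p)\mu(Y')+p\,\mu(Y'+\T^{\{j\}})
\]
for every compact $Y'\subset\T^Q$. Since $U^Q=\sum_jU_j$, it remains to apply this once for each $j\in Q$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
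Choose $\eta>0$ with $2\kappa A+3\eta<4M$. Each $f^\sigma$ is non-zero almost everywhere on the unit torus, so its polynomial multiples are dense in $L^2$. Hence there is $h\in E[x^{\pm1}]$ with $\|a-fh\|_\infty\le\eta$.

Let $U_0\subset E$ be a small compact neighbourhood of $0$ such that $\|fg\|_\infty\le\eta$ whenever all coefficients of $g$ lie in $U_0$. Let $U$ be its image in $\T$ and $p=\mu(U)\in(0,1)$. Take $Q$ as in \ref{C}, containing the support of $h$. We identify $E^Q$ with the polynomials supported on $Q$. Let $Y\subset\T^Q$ be the image of
\[
\{g\in E^Q:\ \|fg\|_\infty\le\kappa A\}.
\]
This set is compact because multiplication by $f$ is injective.

Suppose that $Z$ fills $Q$. List first a basis of $fE^Z$ consisting of vectors of length at most $A$. Then list the vectors $\zeta^ix^jf$, $0\le i<r$, for the points $j\in Q\setminus Z$ in the order in which they are reached. This list spans $fE^Q$. If $j$ is reached by means of $W$, with associated polynomial $g$, then $\zeta^ix^jfg$ is in the span of the earlier vectors and $\|\zeta^ix^jf+\zeta^ix^jfg\|_2\le A$. So \ref{A} applies and yields $Y+\T^Z=\T^Q$.

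By \ref{C} and \ref{D} we conclude that $\mu(Y+U^Q)>1/2$. Thus $Y+U^Q$ meets its translate by $h$. This means that $h=z+g_1-g_2$ with $z\in\ord^Q$ and $\|fg_1\|_\infty,\|fg_2\|_\infty\le\kappa A+\eta$. Therefore $\|a-fz\|_\infty\le2\kappa A+3\eta<4M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
The set $\Gamma\cap R$ is a union of cosets of $\langle-1,\eps_1,\dots,\eps_d\rangle$. So each $\alpha\in R$ is a finite sum $\sum_i\nu_ia_i(\eps)$ with $a_i\in\Z[x^{\pm1}]$ and $\nu_i\in\Gamma\cap R$ in different cosets. By Claim~\ref{claim} with $m=2$ we may assume that $\|a_i\|_\infty<4M(f)$. The elements $\pm\nu_i\eps^j$ are pairwise distinct, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
For the first assertion write
\[
G=\langle-1,u_1,\dots,u_I\rangle=\langle\zeta\rangle\times\langle\eps_1,\dots,\eps_d\rangle
\]
with $\zeta$ of order $2r$ and independent $\eps_i$, and put $\Lambda=\Z[y,x^{\pm1}]/(y^r+1)$. Evaluation at $(\zeta,\eps)$ maps the monomial basis of $\Lambda$ to a system of representatives of $G/\{\pm1\}$. Let $g_i$ be the signed monomial corresponding to $u_i$, and let $f=n-\sum_ig_i$.

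For each complex root $\xi$ of $y^r+1$, our hypothesis shows that the constant term of $f(\xi,x)$ has positive real part. So $f(\xi,x)\ne0$, and by Parseval's identity $f\cdot(\Lambda\otimes\R)$ is dense in $\Lambda\otimes\R$ for the Euclidean norm. Given $a\in\Lambda$, choose $h$ with $\|a-fh\|_\infty<1/2$ and round its coefficients to the nearest integers. The result $z$ satisfies $\|a-fz\|_\infty<(1+n+I)/2$, so this integer is at most $(n+I)/2$. We conclude as in (i), using the cosets of $G$.

For the second assertion we use the replacement step and the sum of squares from~\cite{KTZ}. Embed $\Q(\Gamma)$ into $\C$ and put $N=\lceil(n+I)/2\rceil\le n$. Appending $n-N$ summands $-1$ to \eqref{eq:unit}, we get $u_1+\dots+u_{I'}=N$ with $I'\le N$ and not all $u_i$ equal to $1$.

Write $\alpha\in R\setminus\{0\}$ as $\nu_1+\dots+\nu_l$ with $\nu_i\in\Gamma\cap R$ and $l$ minimal. Such a sum has no vanishing subsum, so there are only finitely many of them by the theorem on unit equations~\cite{ESS}. Take one for which $\sum_i|\nu_i|^2$ is largest. If some $\nu$ occurs $N$ times, replace these $N$ summands by $\nu u_1,\dots,\nu u_{I'}$. The minimality of $l$ forces $I'=N$. But then $\sum_i|u_i|^2-N=\sum_i|u_i-1|^2>0$, so the sum of squares has increased, a contradiction. Hence $\omega_\Gamma(R)\le N-1<(n+I)/2$.
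\end{proof}

\section{The Case of Rings Generated by $\Gamma$}\label{sec:group}

We now prove Theorem~\ref{th:group}. The pigeonhole argument for (iii) is of the kind used by Birch~\cite{Bi}.

\begin{proof}[Proof of (i) and (iii)]
If $d=\tau$, the $\eps_i$ are algebraically independent over $\Q(\zeta)$. In a representation of a positive integer $N$ the roots of unity alone must then add up to $N$. One of them is used at least $N/m$ times, which proves (i).

Let $d\ge\tau+2$, and let $t=(t_1,\dots,t_\tau)$ be a transcendence basis of $\Q(\Gamma)$. In a basis of $\Q(\Gamma)$ over $\Q(t)$, multiplication by $\eps_i$ has a matrix $A_i/b$, where $b$ and the entries of $A_i$ lie in $\Z[t]$. For $S\subset\{1,\dots,l\}^d$, the entries of the matrix of $b^{dl}\sum_{j\in S}\eps^j$ are integer polynomials of degree $O(l)$ with coefficients bounded by $\exp(O(l))$. There are only $\exp(O(l^{\tau+1}))$ such matrices, but $2^{l^d}$ sets $S$. So for large $l$ two different sets have the same sum.

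The same holds for $\eps_1^N,\dots,\eps_d^N$, for any $N\ge1$. Cancelling common terms and dividing by one of the remaining ones, we obtain
\[
1=\sum_{j\in S_N}\pm\eps^{Nj}
\]
with a finite set $S_N\subset\Z^d\setminus\{0\}$. If $\nu$ is repeated in a sum of elements of $\Gamma$, replace one copy of it by the terms $\pm\nu\eps^{Nj}$. For large $N$ these differ from each other and from all summands already present. Finitely many such steps remove all repetitions.
\end{proof}

\begin{proof}[Proof of the upper bounds in (ii)]
For $m=2$ we have $H=M(P)$, and Theorem~\ref{th:main}(i) applies. In general let $f_0\in\ord[x]$ be a factor of $P$, irreducible over $\Q(\zeta)$, with $f_0(\eps)=0$. Let $\mathfrak c$ be the ideal generated by its coefficients. Then
\begin{equation}\label{eq:norm}
\prod_\sigma f_0^\sigma=\pm N(\mathfrak c)P^e .
\end{equation}
Indeed, the product has rational coefficients and divides a power of $P$, so it is a constant times a power of $P$. Gauss's lemma gives the constant. To find the exponent, suppose that $x_d$ occurs in $P$. Then $\eps_1,\dots,\eps_{d-1}$ are algebraically independent. Computing the degree of $\Q(\Gamma)$ over $\Q(\eps_1,\dots,\eps_{d-1})$ in two ways yields $\varphi(m)\deg_{x_d}f_0=e\deg_{x_d}P$.

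By \eqref{eq:norm}, the numbers $t_\sigma=\sqrt r\,H/M(f_0^\sigma)$ have product $r^{\varphi(m)/2}N(\mathfrak c)^{-1}$, and they agree on complex conjugate embeddings. Since $\zeta^r+1=0$, the different of $\Q(\zeta)$ divides $r$, so the discriminant has absolute value at most $r^{\varphi(m)}$. Minkowski's theorem thus provides a non-zero $\gamma\in\mathfrak c^{-1}$ with $|\sigma(\gamma)|\le t_\sigma$ for all $\sigma$. The polynomial $f=\gamma f_0\in\ord[x]$ vanishes at $\eps$ and satisfies $M(f^\sigma)\le\sqrt r\,H$. By Claim~\ref{claim}, each $\alpha\in R$ is a finite sum $\sum_jb_j\eps^j$ with $b_j\in\ord$ and $\|\iota(b_j)\|_\infty<4\sqrt r\,H$.

It remains to make the coordinates integral. Define $\pi\colon\R^r\to E$ by $\pi(v)=\sum_iv_i\zeta^i$. All linear relations between $m$-th roots of unity are generated by the vanishing sums over cosets of subgroups of prime order~\cite{dB}. The prime $2$ is accounted for by $\zeta^r=-1$, and odd prime divisors of $m$ are at most $r$. So $\ker\pi$ is spanned by integer vectors of length at most $\sqrt r$. If $v\in\Z^r$ and $\pi(v)=b_j$, then $v-\iota(b_j)\in\ker\pi$ by \eqref{eq:iota}. By \ref{A} we can choose $v$ with $\|v-\iota(b_j)\|_\infty\le2\sqrt r$. Hence
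\[
\omega_\Gamma(R)<4\sqrt r\,H+2\sqrt r<5\sqrt m\,H.\qedhere
\]
\end{proof}

For the lower bound we use the construction of symbolic covers from summable homoclinic points, cf.~\cite{LSV}. Products of arrays indexed by $\Z^d$ are convolutions. We need two known facts.
\begin{itemize}
\item If $P$ is atoral, there are $G\in\Z[x^{\pm1}]$ not divisible by $P$ and $\psi\in\ell^1(\Z^d,\R)$ with $P\psi=G$ (Lind, Schmidt and Verbitskiy \cite[Sections~2 and~3]{LSV}).
\item The shift action of $\Z^d$ on $X=\{y\in(\R/\Z)^{\Z^d}:Py=0\}$ has topological entropy $\log M(P)$ (Lind, Schmidt and Ward~\cite{LSW}).
\end{itemize}

\begin{proof}[Proof of the lower bound in (ii)]
The compact group $X$ is a module over the domain $R_0=\Z[\eps^{\pm1}]\cong\Z[x^{\pm1}]/(P)$. Each non-zero element of $R_0$ acts surjectively, because it acts injectively on the dual group.

The $R_0$-linear map $\theta_0\colon R_0\to X$, $a(\eps)\mapsto a\psi\bmod1$, has dense image. To see this, lift $y\in X$ to a bounded real array $\tilde y$. Then $P\tilde y$ is a bounded integer array, and its truncations $a_N$ to growing boxes satisfy $a_N\psi\to G\tilde y$ in each coordinate. So the closure of the image contains $GX=X$.

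Taking coordinates in the basis $1,\zeta,\dots,\zeta^{e-1}$ and clearing a common denominator $b\in R_0\setminus\{0\}$, we get an $R_0$-linear map $R\to R_0^e$ whose image contains $bR_0^e$. Composing with $\theta_0$ in each coordinate gives $\theta\colon R\to X^e$. Its image is dense, since $bX=X$.

Let $w=\omega_\Gamma(R)$ and $\Sigma=\{\sum_{i<r}c_i\zeta^i:c_i\in\Z,\ |c_i|\le w\}$. As $\psi$ is summable, the map
\[
\Sigma^{\Z^d}\to X^e,\qquad(s_j)\mapsto\sum_jx^j\theta(s_j),
\]
is continuous, and it commutes with the shifts. Its image is compact and contains $\theta(R)$, so it is onto. Comparing entropies gives $|\Sigma|\ge M(P)^e=H^{\varphi(m)}$.

In the norm $\max_\sigma|\sigma(\cdot)|$ on $E$, the elements of $\Sigma$ have size at most $rw$ and mutual distances at least $1$. Comparing volumes of balls, we get $|\Sigma|\le(2rw+1)^{\varphi(m)}$. Thus $mw+1\ge H$.
\end{proof}

\section{Application to Digit Expansions}\label{sec:digits}

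\begin{definition}
Let $\beta\ne0$ be an algebraic number which is not a root of unity, and let $M(\beta)$ be the Mahler measure of its minimal polynomial over $\Z$. We denote by $w(\beta)$ the least $w$ such that each element of $\Z[\beta,1/\beta]$ is a finite sum $\sum_{j\in\Z}d_j\beta^j$ with digits $d_j\in\{-w,\dots,w\}$.
\end{definition}

It is classical that $0$ has a non-trivial expansion with digits bounded by $M(\beta)$, see Mignotte~\cite{Mi}. Theorem~\ref{th:group} with $\Gamma=\langle-1,\beta\rangle$ gives an inhomogeneous counterpart.

\begin{corollary}\label{cor}
We have $w(\beta)<4M(\beta)$. If no conjugate of $\beta$ has modulus $1$, then also $w(\beta)\ge(M(\beta)-1)/2$.
\end{corollary}

For a Salem number $\beta$, to which the criterion of~\cite{KTZ} does not apply, we obtain $w(\beta)<4\beta$ in every degree. The next examples show how much room is left in our bounds.

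\begin{example}
Let $a\ge1$ be an integer and $\beta>1$ with $\beta-\beta^{-1}=a$. Then $a<M(\beta)<a+1$, and Corollary~\ref{cor} gives $w(\beta)\ge\lceil a/2\rceil$. For $a\ge2$ equality holds by Theorem~\ref{th:main}(ii). So the lower bound of the corollary, rounded up, is attained.

Given $n\ge1$ and $I\ge2$, take $a=n+I-2$. Then $\beta,-\beta^{-1},-1,\dots,-1$ solves \eqref{eq:unit}, and $w(\beta)\ge\lceil(n+I)/2\rceil-1$. Thus Theorem~\ref{th:main}(ii) is best possible if $I\le n$ or if $n+I$ is odd. Otherwise it is off by at most one.
\end{example}

\begin{example}\label{ex:rational}
Let $\beta=(q+1)/q$ with a positive integer $q$. From $q\beta=q+1$ and Theorem~\ref{th:main}(ii) we get $w(\beta)\le q$. If $q$ had an expansion with $|d_j|<q$, then $q-\sum_jd_jx^j$ would be a non-zero multiple of $qx-(q+1)$ in $\Z[x^{\pm1}]$. Its two extreme coefficients would have absolute value at least $q$, but only the constant term can be that large. Hence $w(\beta)=q=M(\beta)-1$, and the constant $4$ cannot be replaced by a number less than $1$.
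\end{example}

\begin{example}
The hypotheses on units in Theorem~\ref{th:main} cannot be dropped. Let $\beta=2+\sqrt2$, $R=\Z[\sqrt2]$ and $\Gamma=\langle-1,\beta\rangle$. Then $4\beta-\beta^2=2$ and $\Gamma\cap R=\{\pm\beta^j:j\ge0\}$. Since $0<2-\sqrt2<1$, sums with bounded coefficients have bounded conjugates. So $\omega_\Gamma(R)=\omega$.
\end{example}

We close with two questions that our methods leave open. By Example~\ref{ex:rational}, a positive answer to the first would give the optimal constant.

\begin{question}
Does $\omega_\Gamma(R)\le M(f)$ hold under the assumptions of Theorem~\ref{th:main}(i)?
\end{question}

\begin{question}
Does the lower bound in Theorem~\ref{th:group}(ii) remain true if $P$ is not atoral?
\end{question}

\end{document}
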